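# Differentially Private Subgraph Queries at the Price of Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Dhulipala, Li and Liu [DLL23] showed that the peeling algorithm for $k$-core decomposition can be made differentially private with logarithmic error. Their analysis needs each edge to affect only a few counters, each of which crosses its threshold once. We remove both restrictions. Our main result is a polynomial-time $(\varepsilon,\delta)$-edge differentially private mechanism that answers polynomially many adaptively chosen queries, each an arbitrary real polynomial of constant degree in the edge indicators. This includes all weighted counts of constant-size subgraphs. The error on each query is at most $\mathrm{poly}(\log(n/\delta)/\varepsilon)$ times the standard error of estimating that query, without privacy, from a random half of the edges. No bound on the sensitivity of the queries or on the degrees of the graph is assumed.

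As an application, we release every truss number $\kappa$ with error $\tilde O(\sqrt\kappa)$. The same bound holds for $(r,r+1)$-nucleus decomposition and for the common-neighbor counts of all pairs of vertices, and we show that it is optimal up to logarithmic factors. These problems therefore have $(1+\eta)$-approximations with polylogarithmic additive error, although, unlike core numbers, they require purely additive error $\Omega(\sqrt n)$.

## 1 Introduction

Peeling is the standard way to find the cohesive parts of a network. The $k$-core is obtained by repeatedly deleting vertices of small degree. The $k$-truss [Coh08] is obtained by repeatedly deleting edges that lie in few triangles, and nucleus decompositions [SSPC15] continue this pattern with larger cliques. Like many other graph algorithms, these procedures read their input only through a long, adaptive sequence of subgraph counts.

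The study of private core decomposition began with [DLR+22], as part of a search for general ways to make graph algorithms private. Dhulipala, Li and Liu [DLL23] obtained additive error $O(\log(n)/\varepsilon)$ using a multidimensional sparse vector technique. Their argument works because an edge changes only two degrees, and each vertex is deleted once. It already breaks down for trusses, where one edge can change the triangle counts of $\Omega(n)$ other edges. Private multiplicative weights [HR10] handles overlapping queries, but it is designed for linear queries, and its error grows with the size of the whole dataset.

This raises a general question: how accurately can one privately answer an arbitrary adaptive sequence of subgraph counts? We show that, up to polylogarithmic factors, privacy costs no more than discarding a random half of the edges.

### 1.1 Our Contributions

We work with a private subset $x$ of a public universe $U$ of size $N\ge2$. Two datasets are neighbors if they differ in one element. For edge privacy, $U$ is the set of pairs of vertices and $x$ is the edge set.

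**Definition 1.1.** A *query of degree at most $d$* is a multilinear real polynomial $f=\sum_{|S|\le d}f_S\,y_S$, where $S\subseteq U$ and $y_S=\prod_{e\in S}y_e$. It is given by its coefficients, and its value is $f(x)=\sum_{S\subseteq x}f_S$.

We compare our error with that of the usual sampling estimator.

**Definition 1.2.** Let $z$ contain each element of $x$ independently with probability $1/2$. The *sampling error* $\sigma_x(f)$ is the standard deviation of $\sum_{S\subseteq z}2^{|S|}f_S$, which is an unbiased estimator of $f(x)$.

**Theorem 1.3.** *For every fixed $d$ there is a constant $c_d$ with the following property. For all $\varepsilon\in(0,1]$ and $\delta\in(0,1/2]$, there is an $(\varepsilon,\delta)$-differentially private mechanism that answers $k$ adaptively chosen queries of degree at most $d$. With probability at least $1-\delta$, the answer $\hat f$ to every query $f$ satisfies*
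$$|\hat f-f(x)|\le\left(\frac{\log(Nk/\delta)}{\varepsilon}\right)^{c_d}\sigma_x(f).$$
*The mechanism uses $\mathrm{poly}(N,k,1/\varepsilon,\log(1/\delta))$ operations on real numbers.*

The guarantee adapts to each query and to the actual input, and the mechanism is not told $\sigma_x(f)$. Any algorithm that uses such queries and tolerates errors of this size becomes private by running it on top of the mechanism. Taking $U$ to be a set of possible tuples covers weighted join queries as well.

For counting queries, Theorem 1.3 gives a relative error bound. We write $\tilde O$ to hide factors $\mathrm{poly}(\log(Nk/\delta)/\varepsilon)$.

**Corollary 1.4.** *Suppose $f$ has nonnegative coefficients, and let $\Delta$ be the largest decrease in $f(x)$ caused by deleting one element of $x$. Then the error on $f$ is $\tilde O(\sqrt{f(x)\Delta})$, which is at most $\eta f(x)+\tilde O(\Delta/\eta)$ for every $\eta>0$. In particular, the number $t_{uv}$ of common neighbors of every pair $u,v$ can be released with error $\tilde O(\sqrt{t_{uv}})$.*

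Our main application is to the higher-order versions of core decomposition.

**Definition 1.5.** A family of $r$-cliques is *$t$-cohesive* if each member lies in at least $t$ cliques of size $r+1$ whose $r$-subsets all belong to the family. The *nucleus number* $\kappa(X)$ of an $r$-clique $X$ is the largest $t$ for which $X$ belongs to a $t$-cohesive family.

For $r=1$ this is the core number. For $r=2$ it is the truss number, up to a customary shift by two. A private algorithm cannot reveal which sets are cliques, so it outputs an estimate for every $r$-set.

**Theorem 1.6.** *For every fixed $r$, there is a polynomial-time $(\varepsilon,\delta)$-edge differentially private algorithm that, with probability at least $1-\delta$, estimates $\kappa(X)$ within $\tilde O(\sqrt{\kappa(X)})$ for every $r$-clique $X$.*

**Theorem 1.7.** *Let $r\ge2$ and let $m$ be a power of two. For every $(1,0.01)$-edge differentially private algorithm, there is a graph on $2m+r-1$ vertices on which, with probability more than $0.1$, some nucleus number is estimated with error more than $\sqrt m/20$. The same holds for common-neighbor counts.*

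Adding isolated vertices shows that the square root in Theorem 1.6 is needed at every scale. Theorem 1.7 also shows that the factor multiplying $\sigma_x(f)$ in Theorem 1.3 cannot be $o(1)$.

Our mechanism is centralized and needs $\delta>0$, whereas the algorithm of [DLL23] is local and purely private, and is more accurate for $r=1$. We have not optimized $c_d$, which grows quickly with $d$.

### 1.2 Related Work

Private core decomposition is studied in [DLR+22, DLL23, HSZ24, DHL+25], and its logarithmic additive error is optimal under pure privacy [HSZ24]. We know of no earlier error guarantee for private truss or nucleus decomposition.

The result closest to Theorem 1.3 is the PREM mechanism of Ghazi et al. [GGK+25]. For a family of *linear* counting queries fixed in advance, it achieves a factor $1\pm\eta$ with additive error $\tilde O(1/\eta)$. Corollary 1.4 extends this accuracy guarantee to every constant degree and to adaptive queries. Treating monomials as records does not give such an extension, because one edge then changes polynomially many records.

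Adaptive linear queries are studied in [RR10, HR10, GRU12, NT26]. Known mechanisms for general low-sensitivity queries [DRV10] take exponential time and have error polynomial in the size of the dataset. For many queries over a join, the error in [GHKM23] depends on the size of the entire join. A single subgraph count can be released with error adapted to the input [CZ13, FDY22], but composing $k$ such releases costs a factor of about $\sqrt k$.

**Techniques from earlier work.** We predict each answer and pay only for wrong predictions, as in [RR10, HR10]. Section 3 adapts the sparse vector technique [DNR+09] using the individual charging ideas of [KMS21, FZ21, CL23]. Passing a geometrically shrinking part of the data to later stages also appears in [GGK+25]. Our predictor draws on defensive forecasting [VTS05], coin betting [OP16] and the dyadic sums of continual counting [DNPR10, CSS11]. The induction over partial derivatives is in the spirit of [KV00], and we select the final error scale by Lepski's method [Lep90]. The lower bound uses the reconstruction attack of [DN03, DY08].

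## 2 Differential Privacy Background

**Definition 2.1** ([DMNS06]). An interactive mechanism is *$(\varepsilon,\delta)$-differentially private* if, for every analyst, all neighbors $x,x'$ and every set $\mathcal E$ of transcripts,
$$\Pr_x[\mathcal E]\le\exp(\varepsilon)\Pr_{x'}[\mathcal E]+\delta .$$

By conditioning on the analyst's coins, we may assume that the analyst is deterministic. Any function of a private transcript is private with the same parameters. We write $\log$ for the logarithm to base two.

### 2.1 Derivatives and Sampling Error

For $b\subseteq U$, let $\partial_bf=\sum_{S\supseteq b}f_S\,y_{S\setminus b}$. Adding or deleting $e$ changes $f(x)$ by $\pm\partial_ef(x)$. Also, $\partial_a\partial_bf$ equals $\partial_{a\cup b}f$ when $a$ and $b$ are disjoint, and is zero otherwise.

For independent uniform signs $\xi_e$, the estimator of Definition 1.2 can be written as
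$$\sum_{S\subseteq x}f_S\prod_{e\in S}(1+\xi_e)=\sum_{b\subseteq x}\partial_bf(x)\prod_{e\in b}\xi_e .$$
Dropping the subscript $x$, we obtain
$$\sigma(f)^2=\sum_{\emptyset\ne b\subseteq x}\partial_bf(x)^2. \tag{1}$$
In particular, $\sigma$ is a seminorm.

Call a polynomial $q$ *nonnegative* if its coefficients are nonnegative. For such $q$, put $\Delta(q)=\max_{e\in x}\partial_eq(x)$, where an empty maximum is zero. Then $\partial_bq(x)\le\Delta(q)\le q(x)$ for nonempty $b\subseteq x$. If $q$ has degree at most $d$, each of its monomials has at most $2^d$ subsets, so
$$\sum_{b\subseteq x}\partial_bq(x)\le2^dq(x)\qquad\text{and hence}\qquad\sigma(q)^2\le2^d\,q(x)\,\Delta(q). \tag{2}$$

## 3 Sparse Vector Technique with Individual Charges

All access to the data goes through one kind of threshold test. A *test program* is a deterministic algorithm that interacts with the analyst and never sees $x$. It may issue a *test*, which is a multilinear polynomial $g$, and receive a reply $s\in\{-1,0,1\}$. The reply $0$ is *correct* if $|g(x)|\le2$. A reply $s\ne0$ is *correct* if $s\,g(x)\ge1$.

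**Definition 3.1.** A test program is *$\mu$-light* if the following holds for every analyst, every $x$ and every $e\in U$. Whenever the program issues a test $g$ and all earlier replies were correct,
$$\partial_eg(x)^2+\sum_{g'}\partial_eg'(x)^2\le\mu^2,$$
where $g'$ ranges over the earlier tests that received a nonzero reply.

The sensitivities in this definition are measured at the actual input, and the program does not need to know them.

> **Algorithm 1: Replying to a program that issues at most $J$ tests**
>
> 1. Set $\beta=2\ln(6J/\delta)$.
> 2. On each test $g$, reply $s\in\{-1,0,1\}$ with probability proportional to $\exp\big(\beta(s\,g(x)-\tfrac32|s|)\big)$.

**Theorem 3.2.** *Suppose the program is $\mu$-light with $\mu\le\varepsilon/(12\ln(2/\delta)\ln(6J/\delta))$. Then Algorithm 1 is $(\varepsilon,\delta)$-differentially private, and all replies are correct with probability at least $1-\delta/2$.*

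*Proof.* Each incorrect reply has probability at most $\exp(-\beta/2)$. So some reply is incorrect with probability at most $3J\exp(-\beta/2)=\delta/2$.

Fix $x$ and a neighbor $x'$ differing in $e$. Let $\lambda=2\ln(2/\delta)/\varepsilon$, so that $\lambda\ge1$ and $\lambda\beta\mu\le1/3$. Consider a test $g$ issued after replies that were all correct for $x$, and put $u=\beta(g(x')-g(x))$. Then $|\lambda u|\le1/3$.

The log-ratio of the probabilities of reply $s$ under $x$ and $x'$ is $Y=\ln Z-us$, where $Z=\mathbb E\exp(us)$ and expectations are under $x$. Since $\exp(v)\le1+v+v^2$ for $|v|\le1$,
$$Z^\lambda\le\exp\big(\lambda u\,\mathbb Es+\lambda u^2\,\mathbb E|s|\big).$$
Since $\exp(-v-3v^2)\le1-v-v^2$ for $|v|\le1/3$,
$$\mathbb E\exp\big(-\lambda us-3\lambda^2u^2|s|\big)\le\exp\big(-\lambda u\,\mathbb Es-\lambda^2u^2\,\mathbb E|s|\big).$$
Multiplying these bounds gives $\mathbb E\exp(\lambda Y-3\lambda^2u^2|s|)\le1$.

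The product of these random factors over the tests, stopped after the first incorrect reply, is therefore a nonnegative supermartingale. If all replies are correct, lightness gives $3\lambda^2\sum u^2|s|\le1/3$. By Markov's inequality, the probability that all replies are correct and $\sum Y>\varepsilon$ is at most $\exp(1/3-\lambda\varepsilon)\le\delta/2$. Thus the privacy loss of the transcript exceeds $\varepsilon$ with probability at most $\delta$, which proves privacy. ∎

## 4 Differentially Private Polynomial Queries

By Theorem 3.2, it suffices to prove the following deterministic statement.

**Theorem 4.1.** *For every $d\ge0$ there are constants $C$ and $L_0$ such that, for all integers $L\ge L_0$ and $N\le2^L$, there is a $(1/L)$-light test program with these properties.*

- *It accepts up to $2^L$ queries of degree at most $d$.*
- *While all replies are correct, it answers each query $f$ within $L^C\sigma(f)$.*
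- *In every execution, it spends at most $(NkL)^C$ operations on the first $k$ queries.*

*Proof of Theorem 1.3.* Take $L=\lceil C'\log^2(Nk/(\varepsilon\delta))/\varepsilon\rceil$ and $J=(NkL)^C$, where $C'$ is large in terms of $d$. Then $\mu=1/L$ meets the condition of Theorem 3.2, and $L^C\le(\log(Nk/\delta)/\varepsilon)^{c_d}$ for a suitable $c_d$. ∎

We prove Theorem 4.1 by induction on $d$. Queries of degree zero are public constants, so let $d\ge1$.

The plan is to predict a polynomial of degree $d$ by one of smaller degree, evaluate the prediction by induction, and check it with a test. Section 4.2 gives a predictor whose number of mistakes is a small fraction of the number of *elements* of $x$, even though there may be about $|x|^d$ relevant monomials. This makes the privacy charge small for an average element. Section 4.3 makes it small for every element. Both sections assume a normalized input, and Section 4.4 removes that assumption.

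**Conventions.** Let $M=L^2$. We run one copy of the program for degree $d-1$, with parameter $M$, and write $\mathrm{Est}(f)$ for its answer to $f$. Except when counting operations, we assume that all replies so far are correct. Thus
$$|\mathrm{Est}(f)-f(x)|\le K\sigma(f)\qquad\text{whenever }\deg f<d,$$
where $1\le K\le L^{O(1)}$. Set
$$A=2^{d+1}K^2,\quad T=(3A)^{d+1},\quad\Gamma=(4AM)^d,\quad\gamma=\frac1{16M\sqrt T},\quad\Lambda=\frac{2^dK^2}{\gamma^2}.$$

We write $P\lesssim Q$ if $P\le L^{O(1)}Q$, with an exponent depending only on $d$. A test threshold $\Theta=L^{O(1)}$ will be fixed in Section 4.3. Until then, no hidden exponent depends on $\Theta$.

There are at most $N_*=(N+1)^d=2^{O(L)}$ sets of size at most $d$. We choose $L_0$ last, so that every quantity of order $2^{O(L)}$ below is less than $2^{M-2}$.

### 4.1 Consequences of the Induction Hypothesis

Our vectors are indexed by the sets $b\subseteq U$ of size at most $d$. Define
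$$\langle\phi,\psi\rangle=\sum_{b\subseteq x}\Lambda^{|b|}\phi_b\psi_b,$$
and let $\|\cdot\|$ be the associated seminorm. These depend on $x$ and are used only in the analysis.

Let $Df$ be the vector with coordinates $\partial_bf(x)$, and write $\|f\|=\|Df\|$. By (1),
$$f(x)^2+\sigma(f)^2\le\|f\|^2\le f(x)^2+\Lambda^d\sigma(f)^2 .$$
Let $\hat Df$ be the public vector with coordinates $\mathrm{Est}(\partial_bf)$, omitting $b=\emptyset$ if $\deg f=d$. Let $\Pi_c$ be the projection onto the coordinates $b\supseteq c$, and $\Pi_+$ the projection onto the coordinates $b\ne\emptyset$.

The weights $\Lambda^{|b|}$ are chosen so that $\hat Df$ has small *relative* error.

**Lemma 4.2.**

*(a) If $q$ is nonnegative and $\deg q<d$, then $\mathrm{Est}(q)\le Aq(x)$ and $q(x)\le2\,\mathrm{Est}(q)+A\Delta(q)$.*

*(b) If $\deg f<d$, then $\|\Pi_c(\hat Df-Df)\|\le\gamma\|\Pi_cDf\|$ for every $c$. If $\deg f\le d$, the same inequality holds for $\Pi_+$.*

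*Proof.* For (a), inequality (2) gives $|\mathrm{Est}(q)-q(x)|\le q(x)/2+2^{d-1}K^2\Delta(q)$. Both claims follow, using $\Delta(q)\le q(x)$ for the first.

For (b), the squared error in a coordinate $b\subseteq x$ is at most $K^2\sum_{b\subsetneq a\subseteq x}\partial_af(x)^2$. Multiply by $\Lambda^{|b|}$ and sum over the coordinates that the projection keeps. Every set $a$ that appears is also kept, and its total weight is at most $2^dK^2\Lambda^{|a|-1}=\gamma^2\Lambda^{|a|}$. ∎

Inner products with $Df$ can themselves be expressed as queries. For a public vector $\phi$, define
$$f\circ\phi=\sum_Sf_S\Big(\sum_{b\subseteq S}\Lambda^{|b|}\phi_b\Big)y_S .$$
This operation does not increase the degree, and $(f\circ\phi)\circ\psi=(f\circ\psi)\circ\phi$.

**Lemma 4.3.** *We have $(f\circ\phi)(x)=\langle Df,\phi\rangle$ and $\|f\circ\phi\|\lesssim\|f\|\,\|\phi\|$.*

*Proof.* For $c\subseteq x$, exchanging the sums gives
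$$\partial_c(f\circ\phi)(x)=\sum_{b\subseteq x}\Lambda^{|b|}\phi_b\,\partial_{b\cup c}f(x).$$
The case $c=\emptyset$ is the first claim. A set of size at most $d$ can be written as $b\cup c$ in at most $3^d$ ways. So Cauchy–Schwarz gives $\|f\circ\phi\|^2\le3^d\Lambda^{2d}\|f\|^2\|\phi\|^2$. ∎

We need three subroutines. The first makes the derivatives of a polynomial small by subtracting terms of lower degree. For homogeneous $F$, let $q_F=\sum_SF_S^2\,y_S$.

**Lemma 4.4 (Centering).** *Given $F$ homogeneous of degree $i\le d$, we can compute a polynomial $\tilde F$ that uses only variables of $F$, differs from $F$ only in terms of degree less than $i$, and satisfies*
$$\partial_b\tilde F(x)^2\lesssim\partial_bq_F(x)\qquad\text{for every nonempty }b\subseteq U.$$
*Hence $\sigma(\tilde F)^2\lesssim q_F(x)$. If $i<d$, then also $\|\tilde F\|^2\lesssim q_F(x)$. If $i=d$, then $\tilde F$ has no constant term.*

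*Proof.* Start from $\tilde F=F$ and let $j$ run downward from $i-1$ to $0$, omitting $j=0$ if $i=d$. At stage $j$, subtract $\sum_{|b|=j}\mathrm{Est}(\partial_b\tilde F)\,y_b$, where $b$ ranges over sets of variables of $F$.

We prove the displayed bound by downward induction on $|b|$, including $b=\emptyset$ when $i<d$. For $|b|\ge i$, the two sides are equal. For $|b|=j<i$, the value of $\partial_b\tilde F(x)$ after stage $j$ is the error of its estimate, and later stages do not change it. The higher derivatives are already final at stage $j$. By (1) and (2),
$$\partial_b\tilde F(x)^2\le K^2\sum_{\emptyset\ne a\subseteq x\setminus b}\partial_{a\cup b}\tilde F(x)^2\lesssim\sum_{a\subseteq x}\partial_a\partial_bq_F(x)\le2^d\partial_bq_F(x).$$
Summing over $b\subseteq x$ and using (2) again gives the norm bounds. ∎

The second subroutine enforces a guessed bound on a nonnegative polynomial. If the guess is valid, the value at $x$ is unchanged.

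**Lemma 4.5 (Trimming).** *Given a nonnegative $q$ of degree at most $d$ and $V>0$, we can delete monomials to obtain $q'$ with these properties.*

*(a) We have $\partial_aq'(x)\le TV$ for all nonempty $a\subseteq U$, and also for $a=\emptyset$ if $\deg q<d$.*

*(b) If $q(x)\le V$, then no monomial $S\subseteq x$ is deleted.*

*Proof.* Start from $q'=q$. Process the sets $a$ in (a) of size at most $d$, in order of decreasing size. If $\mathrm{Est}(\partial_aq')>AV$, delete all monomials containing $a$.

By Lemma 4.2(a), after processing $a$ we have
$$\partial_aq'(x)\le2AV+A\max_{e\notin a}\partial_{a\cup\{e\}}q'(x).$$
Later deletions only decrease these quantities, so (a) follows by downward induction.

If $q(x)\le V$ and $a\subseteq x$, the estimate is at most $A\,\partial_aq'(x)\le AV$, and nothing is deleted. If $a\not\subseteq x$, no monomial containing $a$ lies in $x$. This proves (b). ∎

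The third subroutine finds a short vector aligned with the derivatives of a polynomial, without knowing their size.

**Lemma 4.6 (Direction).** *Let $R$ have degree at most $d$, and suppose its degree-$d$ part $F$ has $q_F(x)\le1$. We can compute $\psi$ with $\psi_\emptyset=0$ and $\|\psi\|\le3M\sqrt T$ such that, if $\|R\|\le2^{2M-1}$, then*
$$\langle\psi,DR\rangle\ge\sigma(R)/4-L^{O(1)} .$$

*Proof.* Let $\rho=\Pi_+DR$. Let $\hat\rho$ be $\Pi_+\hat DR$ with its coordinates of size $d$ set to zero. By Lemma 4.2(b),
$$\|\hat\rho\|\le2\|\rho\|\qquad\text{and}\qquad\|\hat\rho-\rho\|\le\gamma\|\rho\|+\Lambda^{d/2}.$$
The polynomial $q=\sum_b\Lambda^{|b|}\hat\rho_b^2\,y_b$ has degree less than $d$ and value $\|\hat\rho\|^2$. For $i=0,\dots,2M$, trim it with $V=4^i$, and let $\hat\rho^{(i)}$ keep the coordinates of $\hat\rho$ whose monomials survive. Put $\psi=\sum_i2^{-i}\hat\rho^{(i)}$. Each summand has norm at most $\sqrt T$, which gives the norm bound.

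Each summand also has nonnegative inner product with $\hat\rho$. If $1\le\|\hat\rho\|\le2^{2M}$, take the least $i$ with $2^i\ge\|\hat\rho\|$. By Lemma 4.5(b), this summand contributes $2^{-i}\|\hat\rho\|^2\ge\|\hat\rho\|/2$. So $\langle\psi,\hat\rho\rangle\ge\|\hat\rho\|/2-1$ whenever $\|R\|\le2^{2M-1}$. Therefore
$$\langle\psi,\rho\rangle\ge\|\rho\|/2-1-4M\sqrt T\,\|\hat\rho-\rho\|\ge\|\rho\|/4-L^{O(1)}.$$
Finally, $\|\rho\|\ge\sigma(R)$. ∎

### 4.2 A Predictor with Few Mistakes

Call a homogeneous polynomial $F$ of degree $d$ *admissible* if $\partial_aq_F(x)\le1$ for every $a\subseteq U$, including $a=\emptyset$. Deleting monomials preserves admissibility.

The predictor receives admissible polynomials in which every monomial $S$ has a *label* $e\in S$. Grouping the monomials by label gives $F=\sum_ey_eF_e$, where $F_e$ is homogeneous of degree $d-1$ and does not involve $y_e$. The predictor maintains a vector $w_e$ for every $e\in U$, defined below.

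> **Algorithm 2: Predict$(F)$**
>
> 1. Compute $\tilde F$ and every $\tilde F_e$ by centering $F$ and $F_e$.
> 2. Let $R=\sum_e\big(y_e\tilde F_e-\tilde F_e\circ w_e\big)$ and $p=\mathrm{Est}(\tilde F-R)$.
> 3. Issue the test $(\tilde F-p)/\Theta$, and let $s$ be the reply. If $s=0$, return $\tilde F-p$.
> 4. Otherwise, compute $\psi$ from $R$ by Lemma 4.6, and let $\phi=s\mathbf 1_\emptyset+4K\psi$.
> 5. For every $e$, update $w_e$ using $G_e=\tilde F_e\circ\phi$. Report a *mistake*.

Both $\tilde F$ and $R$ have degree-$d$ part $F$, so the call to $\mathrm{Est}$ is allowed. The term $4K\psi$ will compensate for the error of this call.

In this subsection we assume the *load condition*
$$\sum_{\text{mistakes}}\partial_eq_F(x)\le\Gamma\qquad\text{for every }e\in U, \tag{3}$$
which Section 4.3 enforces. We have $\|\phi\|\lesssim1$ and $\|\tilde F_e\|^2\lesssim q_{F_e}(x)\le\partial_eq_F(x)$. By Lemma 4.3, we can therefore fix $W$ with $1\le W\le L^{O(1)}$ such that
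$$\sum_{\text{mistakes}}\|G_e\|^2\le W\qquad\text{for every }e\in U. \tag{4}$$

**The update rule.** For each $e\in U$ and each set $c$ of size less than $d$, there is a *gambler* $(e,c)$. It receives $G_e$ at every mistake. The vector $w_e$ is the sum of the current *bets* of the gamblers $(e,c)$.

A gambler works in epochs and has a *stake*, initially $2^{-M}$. Number the polynomials received in its current epoch $1,\dots,j$. For a dyadic interval $I=\{a2^i+1,\dots,(a+1)2^i\}$, let $H_I$ be the sum of the polynomials indexed by $I$. The vector $\hat DH_I$ is computed once, when $I$ is complete, and is stored. The bet is
$$\text{stake}\cdot\sum_I\Big(2-\frac{\log|I|}M\Big)\Pi_c\hat DH_I,$$
where $I$ ranges over the maximal dyadic intervals in $\{1,\dots,j\}$.

After receiving a polynomial, the gambler takes the sum $H$ over its current epoch and forms
$$q=\sum_{|b|<d}\Lambda^{|b|}(\hat DH)_b^2\,y_b .$$
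If $\mathrm{Est}(\partial_cq)\ge100AW$, it doubles its stake and begins a new, empty epoch. The coordinates of $\hat DH$ of size $d$ vanish, so for $c\subseteq x$ we have $\partial_cq(x)=\|\Pi_c\hat DH\|^2$.

For the analysis, the *payoff* of a gambler at a mistake is the inner product of $DG_e$ with the bet it held before that mistake. The next lemma shows that a gambler profits whenever its running sum becomes large, although it sees only estimates.

**Lemma 4.7.** *Let $v_1,\dots,v_t$ be vectors, with $t<2^M$. For each dyadic $I\subseteq\{1,\dots,t\}$, let $v_I=\sum_{j\in I}v_j$, and suppose $\|\hat v_I-v_I\|\le\gamma\|v_I\|$. Let $u_j=\sum_I(2-\log|I|/M)\,\hat v_I$, summed over the maximal dyadic intervals in $\{1,\dots,j-1\}$. Then*
$$\sum_j\langle u_j,v_j\rangle\ge\frac12\Big\|\sum_jv_j\Big\|^2-2\sum_j\|v_j\|^2 .$$

*Proof.* Pad the sequence with zeros to length $2^M$, and put $\hat v_I=v_I$ for the new intervals. Let $\alpha_i=2-i/M$ and $E_i=\sum_{|I|=2^i}\|v_I\|^2$.

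The left side is the sum of $\alpha_i\langle\hat v_I,v_{I'}\rangle$ over all sibling intervals $I,I'$ of length $2^i$, with $I$ on the left. Each pair satisfies
$$\langle\hat v_I,v_{I'}\rangle\ge\tfrac12\|v_{I\cup I'}\|^2-\tfrac{1+\gamma}2\big(\|v_I\|^2+\|v_{I'}\|^2\big).$$
So the left side is at least $\frac12\sum_{i<M}\alpha_i\big(E_{i+1}-(1+\gamma)E_i\big)$. For $0<i<M$, the coefficient of $E_i$ in this expression is at least $1/(2M)-\gamma\ge0$. The coefficient of $E_M$ is at least $1/2$, and that of $E_0$ is at least $-2$. ∎

**Lemma 4.8 (Mistake bound).** *Suppose all inputs are admissible, (3) holds, and the predictor has made $t\le N_*+1$ mistakes. Let $\nu$ be the number of distinct labels of monomials $S\subseteq x$ in the inputs that caused these mistakes. If $\Theta$ is at least a sufficiently large power of $L$, then $t\lesssim\nu/\Theta$.*

*Proof.* If $c\not\subseteq x$, the bets of gambler $(e,c)$ have norm zero and earn nothing. Call the remaining gamblers *real*.

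**Step 1: the effect of one mistake.** Suppose every real gambler has stake at most $2^M$. We claim that
$$\sum_{e\in x}G_e(x)-\sum_{e\in U}\langle w_e,DG_e\rangle\ge\Theta/2. \tag{5}$$

On the coordinates $b\subseteq x$, the product rule gives
$$D\Big(\sum_ey_e\tilde F_e\Big)=\sum_{e\in x}D\tilde F_e+z,\qquad\text{where }z_b=\sum_{e\in b}\partial_{b\setminus\{e\}}\tilde F_e(x).$$
By Cauchy–Schwarz and Lemma 4.4,
$$\|z\|^2\le d\Lambda\sum_{e\in x}\|\tilde F_e\|^2\lesssim\sum_{e\in x}q_{F_e}(x)=q_F(x)\le1 .$$
Admissibility also gives $\|\tilde F_e\|\lesssim1$ for every $e\in U$. By (4) and the bound on the stakes, $\|w_e\|\le2^{M+O(L)}$. Hence $\|R\|\le2^{M+O(L)}\le2^{2M-1}$, and Lemma 4.6 applies.

The reply $s$ is correct, so $s(\tilde F(x)-p)\ge\Theta$. The accuracy of $p$ then gives
$$sR(x)\ge\Theta-K\sigma(\tilde F)-K\sigma(R).$$
Here $\sigma(\tilde F)\lesssim1$, and Lemma 4.6 cancels the last term:
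$$\langle\phi,DR\rangle=sR(x)+4K\langle\psi,DR\rangle\ge\Theta-L^{O(1)} .$$
On the other hand, $(\tilde F_e\circ w_e)\circ\phi=G_e\circ w_e$. By Lemma 4.3,
$$\langle\phi,DR\rangle=\sum_{e\in x}G_e(x)+\langle\phi,z\rangle-\sum_{e\in U}\langle w_e,DG_e\rangle .$$
Since $|\langle\phi,z\rangle|\lesssim1$, this proves (5) for large $\Theta$.

**Step 2: real gamblers finish fewer than $2M$ epochs.** When a real gambler finishes an epoch with sum $H$, Lemma 4.2(a) gives $\|\Pi_c\hat DH\|^2\ge100W$. Lemma 4.2(b) then gives $\|\Pi_cDH\|^2\ge25W$.

Apply Lemma 4.7 to the vectors $\Pi_cDG_e$ of one epoch, and use (4). A finished epoch earns at least $10W$ times its stake. An unfinished epoch loses at most $2W$ times its stake. So after $m$ finished epochs, the gambler's total payoff is at least
$$2^{-M}W\big(10(2^m-1)-2\cdot2^m\big).$$
This is always at least $-2^{1-M}W$. There are $2^{O(L)}$ gamblers, so their negative total payoffs add up to at least $-1$. A gambler that reaches $m=2M$ has total payoff at least $2^M$.

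We now argue by induction on the mistakes. If no real gambler has finished $2M$ epochs, then (5) holds at the next mistake, as well as at all earlier ones. Summing (5) and using (4), the combined payoff of all gamblers after that mistake is at most
$$\sum_{e\in x}\ \sum_{\text{mistakes}}G_e(x)\le N\sqrt{tW}<2^M-1 .$$
So no real gambler reaches $m=2M$. In particular, (5) holds at every mistake, and
$$\Theta t/2-1\le\sum_{e\in x}\ \sum_{\text{mistakes}}G_e(x). \tag{6}$$

**Step 3: all partial sums are small.** Let $B_i$ be the maximum of $\|\Pi_cDH\|$ over all $e\in U$, all $c\subseteq x$ of size $i$, and all sums $H$ of $G_e$ over consecutive mistakes. Since $\deg G_e<d$, we have $B_d=0$.

Consider a real gambler $(e,c)$ with $|c|=i$, at a check that does not end its epoch. By Lemma 4.2(b),
$$\Delta(\partial_cq)=\max_{e'\in x\setminus c}\|\Pi_{c\cup\{e'\}}\hat DH\|^2\le4B_{i+1}^2 .$$
Using both parts of Lemma 4.2,
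$$\|\Pi_cDH\|^2\le4\,\partial_cq(x)\le4\big(200AW+4AB_{i+1}^2\big).$$
The last polynomial of a finished epoch adds at most $\sqrt W$ to the norm. So the sum $H$ over any prefix of any epoch has $\|\Pi_cDH\|\lesssim1+B_{i+1}$.

By Step 2, a prefix of the whole sequence consists of at most $2M$ such prefixes. An interval is a difference of two prefixes. Hence $B_i\lesssim1+B_{i+1}$, and so $B_0\lesssim1$.

**Step 4: conclusion.** If $e\in x$ is not one of the $\nu$ labels, then $q_{F_e}(x)=0$ at every mistake, and so $G_e(x)=0$. Each other $e\in x$ contributes at most $B_0$ to (6). For $\Theta\ge4$, this gives $t\le4B_0\nu/\Theta$. ∎

### 4.3 Spreading the Mistakes over the Data

One element could still take part in most of the mistakes. To prevent this, we move heavily used elements to a new predictor. We must also track larger sets, because the load on $e$ cannot be estimated well when much of it depends on a single other element.

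We keep $M$ separate predictors, numbered $0,\dots,M-1$. Every nonempty set $a$ of size at most $d$ has a *level* in $\{0,\dots,M\}$ and a nonnegative polynomial $Q_a$. Both start at zero, and all of this state persists between calls.

> **Algorithm 3: Reduce$(F)$**
>
> 1. For each monomial $S$ of $F$, choose a nonempty $a\subseteq S$ of maximum level $\ell$. Label $S$ with an element of $a$, and place it in the piece $F^{(\ell)}$.
> 2. For $\ell=0,\dots,M-1$, run predictor $\ell$ on $F^{(\ell)}$. If it reports a mistake, do the following for every $a$ of level less than $M$, and then return to Line 1.
>    - Add $\partial_aq_{F^{(\ell)}}$ to $Q_a$.
>    - If $\mathrm{Est}(Q_a)\ge A$, raise the level of $a$ by one and reset $Q_a$ to zero.
> 3. Return $F^{(M)}$ plus the sum of the polynomials returned by the predictors.

If the total number of mistakes ever exceeds $N_*$, the whole program *aborts*: it issues no more tests and answers every remaining query with zero.

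**Lemma 4.9.** *There is a choice of $\Theta=L^{O(1)}$ for which the following hold, provided all inputs to Reduce are admissible.*

*(a) The program does not abort.*

*(b) Each call returns a polynomial $F^\circ$ with degree-$d$ part $F$ and $\|F^\circ\|\lesssim1$.*

*(c) The tests issued by the predictors satisfy the inequality of Definition 3.1 with $\mu^2=1/(2L^2)$.*

*Proof.* We first verify (3). Let $\mathrm{load}(a)$ be the sum of $\partial_aq_{F^{(\ell)}}(x)$ over all mistakes of all predictors so far. Let $Y_a$ be the largest load of a set $a\cup\{e\}$ with $e\notin a$, so that $\Delta(Q_a)\le Y_a$.

After a check that does not raise the level of $a$, Lemma 4.2(a) gives $Q_a(x)\le2A+AY_a$. One further mistake adds at most $1$, by admissibility. Once $a$ has level $M$, no predictor receives a monomial containing $a$. Therefore
$$\mathrm{load}(a)\le M(2A+1+AY_a).$$
We have $Y_a=0$ when $|a|=d$. Downward induction gives $\mathrm{load}(\{e\})\le(4AM)^d=\Gamma$. So (3) holds, even when summed over all predictors.

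Let $t_\ell$ be the number of mistakes of predictor $\ell$. Let $\nu_\ell$ be the number of nonempty sets $a\subseteq x$ whose level is at least $\ell$. If a monomial $S\subseteq x$ was sent to predictor $\ell$, its label is an element of one of these sets. There are at most $d\nu_\ell$ such labels, so Lemma 4.8 gives $t_\ell\lesssim\nu_\ell/\Theta$.

A set $a\subseteq x$ leaves level $\ell$ only when $Q_a(x)\ge1$, by Lemma 4.2(a). While $a$ has level $\ell$, only predictors numbered $\ell$ or higher contribute to $Q_a$. By (2), one mistake contributes at most $2^d$ in total to the sets $a\subseteq x$. Hence
$$\nu_{\ell+1}\le2^d\sum_{\ell'\ge\ell}t_{\ell'}\lesssim\nu_\ell/\Theta .$$
For $\Theta$ a large enough power of $L$, the middle expression is at most $\nu_\ell/2$. Taking $\ell=0$ bounds the total number of mistakes by $\nu_0\le N_*$, which proves (a).

We also get $\nu_M\le2^{-M}N_*<1$. Thus $F^{(M)}$ has no monomial inside $x$, and its norm is zero. Each polynomial $\tilde F-p$ returned by a predictor has absolute value at most $2\Theta$ at $x$, and has sampling error $\lesssim1$. This proves (b) for any fixed power $\Theta$ of $L$ that is large enough.

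Finally, by Lemma 4.4, the test $g$ issued for a piece $F^{(\ell)}$ satisfies $\partial_eg(x)^2\lesssim\partial_eq_{F^{(\ell)}}(x)/\Theta^2$ for every $e\in U$. The sum in Definition 3.1 is therefore $\lesssim(1+\Gamma)/\Theta^2$. Enlarging $\Theta$ gives (c). ∎

From now on $\Theta$ is fixed, and $\lesssim$ may absorb it.

### 4.4 Answering Arbitrary Queries

To use Reduce, we must rescale its input to be admissible. Trimming controls the derivatives at nonempty sets. The next lemma handles the empty set.

**Lemma 4.10.** *There is $\tau_0$ with $1\le\tau_0\le L^{O(1)}$ such that the following holds. Let $u$ be nonnegative and homogeneous of degree $d$, with $\partial_au(x)\le1$ for all nonempty $a\subseteq U$. Using at most $L$ calls to Reduce, all on admissible inputs, we can certify either that $u(x)\le\tau_0$ or that $u(x)>1$.*

*Proof.* Suppose we know that $u(x)\le\tau$ for some $\tau\ge1$. Initially we may take $\tau=N$, since $u(x)\le\sum_{e\in x}\partial_eu(x)$.

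The coefficients of $u$ are at most $1$. So $F=u/\sqrt\tau$ satisfies $q_F\le u/\tau$ coefficientwise, and it is admissible. By (2), $\sigma(F)\le2^{d/2}$. Let $F^\circ=\mathrm{Reduce}(F)$ and $\hat u=\sqrt\tau\,\mathrm{Est}(F-F^\circ)$. Then
$$|\hat u-u(x)|\le\sqrt\tau\,\big(|F^\circ(x)|+K\sigma(F)+K\sigma(F^\circ)\big)\le Z_1\sqrt\tau$$
for a fixed $Z_1$ with $1\le Z_1\le L^{O(1)}$.

Set $\tau_0=100Z_1^2$. While $\tau>\tau_0$, the error is less than $\tau/10$. If $\hat u>\tau/3$, we conclude that $u(x)>1$. Otherwise $u(x)\le\tau/2$, and we halve $\tau$ and repeat. ∎

Now let $f$ be a query with degree-$d$ part $F$. If $F=0$, we answer $\mathrm{Est}(f)$. Otherwise, we try every plausible scale for $q_F(x)$. The factor $Z_2=L^{O(1)}$ in Line 3 is specified in the proof.

> **Algorithm 4: Answer$(f)$**
>
> 1. Compute $\tilde F$ by centering $F$. Let $\mathcal V=\{2^iF_S^2: F_S\ne0,\ 0\le i\le dL\}$, and set $a_0=0$.
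> 2. For each $V\in\mathcal V$:
>    - Trim $q_F$ with parameter $V$. Let $F_V$ be the part of $F$ on the surviving monomials.
>    - Apply Lemma 4.10 to $u=q_{F_V}/(TV)$. If it certifies $u(x)>1$, set $a_V=0$.
>    - Otherwise, let $F_V^\circ=\sqrt{\tau_0TV}\cdot\mathrm{Reduce}\big(F_V/\sqrt{\tau_0TV}\big)$ and $a_V=\mathrm{Est}\big((\tilde F-F)-(F_V^\circ-F_V)\big)$.
> 3. Let $\hat V$ be the least $V\in\mathcal V\cup\{0\}$ such that $|a_V-a_{V'}|\le2Z_2\sqrt{V'}$ for all $V'\ge V$ in $\mathcal V$.
> 4. Output $a_{\hat V}+\mathrm{Est}(f-\tilde F)$.

*Proof of Theorem 4.1.* By Lemmas 4.5(a) and 4.10, every input to Reduce is admissible. So Lemma 4.9 applies throughout.

**Accuracy.** Suppose $V\in\mathcal V$ and $V\ge q_F(x)$. Then $u(x)\le1$, so $a_V$ is computed by the last step of Line 2. By Lemma 4.5(b), $F$ and $F_V$ agree on all monomials inside $x$. The polynomial defining $a_V$ therefore has the same value and sampling error as $\tilde F-F_V^\circ$. It follows that
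$$|a_V-\tilde F(x)|\le|F_V^\circ(x)|+K\sigma(\tilde F)+K\sigma(F_V^\circ)\le Z_2\sqrt V \tag{7}$$
for a fixed $Z_2=L^{O(1)}$.

If $q_F(x)=0$, then (7) also holds for $V=0$. Indeed, $\sigma(\tilde F)=0$, so $\tilde F$ is constant on the subsets of $x$, and it has no constant term.

There is $V^*\in\mathcal V\cup\{0\}$ with $q_F(x)\le V^*\le2q_F(x)$. When $q_F(x)>0$, this holds because the largest $F_S^2$ with $S\subseteq x$ lies between $N^{-d}q_F(x)$ and $q_F(x)$. By (7), $V^*$ passes the check in Line 3, so $\hat V\le V^*$. Consequently,
$$|a_{\hat V}-\tilde F(x)|\le3Z_2\sqrt{V^*}\lesssim\sqrt{q_F(x)} .$$
The second term in Line 4 has error at most $K\sigma(f)+K\sigma(\tilde F)\lesssim\sigma(f)+\sqrt{q_F(x)}$. By (1), $q_F(x)\le\sigma(f)^2$. So the total error is $\lesssim\sigma(f)$.

**Lightness.** The program for degree $d-1$ is $(1/L^2)$-light. Together with Lemma 4.9(c), this bounds the sum in Definition 3.1 by $L^{-4}+1/(2L^2)\le L^{-2}$.

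**Operations.** This count does not assume correct replies. Each query causes $(NL)^{O(1)}$ calls to Reduce. The abort rule allows at most $N_*+1$ restarts in total. Each attempt takes $(NL)^{O(1)}$ operations and calls to $\mathrm{Est}$, as does the rest of Algorithm 4.

So $k\le2^L$ queries cause $(NkL)^{O(1)}=2^{O(L)}\le2^M$ calls to $\mathrm{Est}$. This is within the capacity of the program for degree $d-1$, and by induction these calls cost $(NkL)^{O(1)}$ operations. ∎

## 5 Applications to Graph Problems

### 5.1 Differentially Private Subgraph Counts

*Proof of Corollary 1.4.* The first claim follows from Theorem 1.3, inequality (2) and the AM–GM inequality. For common neighbors, ask the query $\sum_{w\ne u,v}y_{uw}y_{vw}$ for every pair $u,v$. Its monomials are disjoint, so $\Delta\le1$. ∎

### 5.2 Differentially Private Truss and Nucleus Decomposition

We peel all $r$-sets, whether or not they are cliques. For a public family $\mathcal A$ of $r$-sets and $X\in\mathcal A$, define
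$$f_X=\sum_w\ \prod_{v\in X}y_{vw},$$
where $w$ ranges over the vertices outside $X$ such that all $r$-subsets of $X\cup\{w\}$ lie in $\mathcal A$.

If $X$ is a clique, then $f_X(x)$ counts the $(r+1)$-cliques containing $X$ whose $r$-subsets all lie in $\mathcal A$. In particular, members of $\mathcal A$ that are not cliques have no effect on this count.

> **Algorithm 5: Private nucleus decomposition**
>
> 1. Let $\mathcal A$ contain all $r$-sets, and set $\hat\kappa(X)=0$ for each of them.
> 2. For $t=1,\dots,n$:
>    - Query $f_X$ for every $X\in\mathcal A$, and remove the sets whose answers are less than $t$. Repeat until a pass removes nothing.
>    - Set $\hat\kappa(X)=t$ for every $X\in\mathcal A$.

*Proof of Theorem 1.6.* Algorithm 5 asks at most $n^r(n^r+n)$ adaptive queries of degree at most $r$. We answer them by Theorem 1.3, which gives privacy and polynomial time. The monomials of $f_X$ are disjoint. So with probability at least $1-\delta$, every answer has error at most $B\sqrt{f_X(x)}$, where $1\le B=\tilde O(1)$. Condition on this event, fix a clique $X$, and write $\kappa=\kappa(X)$.

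For the upper bound, suppose $\hat\kappa(X)=t\ge1$. Let $m$ be the minimum of $f_{X'}(x)$ over the cliques $X'$ remaining at the end of phase $t$. These cliques form an $m$-cohesive family containing $X$, so $m\le\kappa$. The minimizer survived the last pass, so
$$t\le m+B\sqrt m\le\kappa+B\sqrt\kappa .$$

For the lower bound, we may assume $\kappa\ge B^2$, since otherwise $\hat\kappa(X)\ge0\ge\kappa-B\sqrt\kappa$. Take a $\kappa$-cohesive family containing $X$. The function $m\mapsto m-B\sqrt m$ is increasing for $m\ge B^2$. So while the whole family lies in $\mathcal A$, each of its members receives an answer of at least $\kappa-B\sqrt\kappa$. No member is therefore removed in a phase $t\le\kappa-B\sqrt\kappa$, and
$$\hat\kappa(X)\ge\lfloor\kappa-B\sqrt\kappa\rfloor\ge\kappa-(B+1)\sqrt\kappa .\qquad∎$$

### 5.3 A Matching Lower Bound

*Proof of Theorem 1.7.* Let $H$ be an $m\times m$ Hadamard matrix whose first row is all ones. For $z\in\{0,1\}^m$, build a graph on vertices $u,v_1,\dots,v_m,w_1,\dots,w_m$ and a set $C$ of $r-2$ further vertices. Its edges are exactly the following.

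- The vertices of $C$ are adjacent to all other vertices.
- The vertices $w_i$ form a clique, and $u$ is adjacent to every $v_j$.
- The vertex $v_j$ is adjacent to $w_i$ when $H_{ji}=1$.
- The vertex $u$ is adjacent to $w_i$ when $z_i=1$.

Changing one bit of $z$ changes one edge. The common neighbors of the $r$-clique $X_j=C\cup\{u,v_j\}$ form the set $I_j=\{w_i:z_i=H_{ji}=1\}$. Since $X_j\cup I_j$ is a clique, $\kappa(X_j)=|I_j|$. Moreover, $(Hz)_j=2|I_j|-|I_1|$.

Suppose all the numbers $|I_j|$ are estimated within $\alpha=\sqrt m/20$. This gives every coordinate of $Hz$ within $3\alpha$. Multiplying by $H^{\mathsf T}/m$ gives $z$ with squared Euclidean error at most $9\alpha^2$. Rounding then recovers all but at most $36\alpha^2=0.09m$ bits.

If this happened with probability at least $0.9$ for every $z$, the expected fraction of correct bits would be at least $0.819$. For uniform $z$, however, $(1,0.01)$-privacy allows each bit to be guessed with probability at most $(\mathrm e+0.01)/(\mathrm e+1)<0.74$. This is a contradiction.

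For $r=2$, $|I_j|$ is also the number of common neighbors of $u$ and $v_j$, which proves the last claim. ∎
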